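\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\des}{des}

\title[Theta divisors and permutohedra, face by face]{Theta divisors and permutohedra, face by face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchstaber and Veselov showed that the two-parameter Todd genus of a smooth theta divisor $\Theta^n$ is the $h$-polynomial of the permutohedron $\Pi^n$. We prove this directly from the definitions. The class of $\Theta^n$ is a sum of $n+1$ classes of square zero, and when the genus is expanded in these classes its non-zero terms are the faces of $\Pi^n$. The argument needs no cobordism theory, no Riemann--Roch theorem and no enumeration formulas. The same expansion gives the Todd genera of the intersections of translates of $\Theta^n$. As applications we recover the Hodge numbers of $\Theta^n$ and its relation with the permutohedral variety.
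\end{abstract}

\maketitle

\section{Introduction}

The zeros of Riemann's $\theta$-function form a hypersurface $\Theta^n$ in a principally polarised abelian variety $A=A^{n+1}$. By a classical result of Andreotti and Mayer \cite{AM67} this hypersurface is smooth for general $A$. We assume throughout that it is smooth, and for $0\le k\le n$ we write
$$
\Theta_k^{n-k}=\Theta^n\cap\Theta^n(a_1)\cap\dots\cap\Theta^n(a_k)
$$
for its intersection with $k$ general translates, which is transversal.

Following their work on the Chern--Dold character \cite{BV2020}, Buchstaber and Veselov \cite{BV} found that the genera of these varieties count the faces of the permutohedron $\Pi^n$, the convex hull of the points $(\sigma(1),\dots,\sigma(n+1))$, $\sigma\in S_{n+1}$. The purpose of this note is to give a simpler proof, in which the faces themselves appear. The four theorems below are those of the introduction to \cite{BV}; our contribution is the proof of the first two.

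Let $f_j(P)$ be the number of $j$-dimensional faces of a polytope $P$, with $P$ itself counted as a face. The first statement concerns the classical Todd genus.

\begin{Theorem}\label{T1}
For $0\le k\le n$ we have
$$
Td(\Theta_k^{n-k})=(-1)^{n-k}f_{n-k}(\Pi^n).
$$
\end{Theorem}

The main theorem concerns Krichever's two-parameter Todd genus $Td_{s,t}$ \cite{Krich}, which is defined by the characteristic series
\begin{equation}\label{Q}
Q(z)=\frac{z}{\beta(z)},\qquad \beta(z)=\frac{e^{sz}-e^{tz}}{se^{tz}-te^{sz}}.
\end{equation}
Its specialisations $Td_{-1,0}$ and $Td_{y,-1}$ are the Todd genus and the $\chi_y$-genus. The $h$-polynomial of a simple $n$-dimensional polytope $P$ is
\begin{equation}\label{h}
h_P(s,t)=\sum_{k=0}^n f_{n-k}(P)\,(s-t)^{n-k}\,t^k .
\end{equation}
The Eulerian number $A_{m,p}$ counts the permutations in $S_m$ with $p$ descents, and $A_m(y)=\sum_p A_{m,p}y^p$ is the Eulerian polynomial.

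\begin{Theorem}\label{T2}
The two-parameter Todd genus of the theta divisor is
$$
Td_{s,t}(\Theta^n)=h_{\Pi^n}(s,t).
$$
In particular, $\chi_y(\Theta^n)=h_{\Pi^n}(y,-1)=(-1)^nA_{n+1}(-y)$.
\end{Theorem}

This determines the Hodge numbers. We give the middle ones in a symmetric form, and check in Section 5 that it agrees with the formula of \cite{BV}.

\begin{Theorem}\label{T3}
For $p+q<n$ we have
$$
h^{p,q}(\Theta^n)=h^{n-p,n-q}(\Theta^n)=\binom{n+1}{p}\binom{n+1}{q},
$$
while for $p+q=n$, with the convention $\binom n{-1}=0$,
\begin{equation}\label{middle}
h^{p,q}(\Theta^n)=A_{n+1,p}+\binom{n+1}{p}\binom{n}{q-1}+\binom{n+1}{q}\binom{n}{p-1}.
\end{equation}
\end{Theorem}

A second consequence is a comparison with the toric variety $X_\Pi^n$ of the permutohedron. As usual, $\chi^p=\sum_q(-1)^qh^{p,q}$.

\begin{Theorem}\label{T4}
We have
$$
b_{2k}(X_\Pi^n)=(-1)^{n-k}\chi^k(\Theta^n),\qquad Td_{s,t}(X_\Pi^n)=(-1)^nTd_{s,t}(\Theta^n).
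$$
\end{Theorem}

We know of two earlier routes to Theorems \ref{T1} and \ref{T2}. In \cite{BV} the generating functions of the genera are obtained from the Chern--Dold character and the Landweber--Novikov operations. They are then compared with the generating functions of the $f$- and $h$-polynomials of all permutohedra, found in \cite{B2008}. Cobordism theory can be replaced here by the adjunction formula, as in the computation of Chern numbers in \cite{BV2020,BV2026}, but the two sides are then still evaluated separately and compared.

The other route is that of Lawrence and Sawin \cite[Section 2]{LS}, who expressed the numbers $\chi^p$ of any smooth hypersurface in an abelian variety through Eulerian numbers. They use the exterior powers of the conormal sequence, the Riemann--Roch theorem and a summation formula for $A_{m,p}$. Lu \cite{Lu} extended this to complete intersections by means of the Koszul resolution. To reach Theorem \ref{T2} this way one also needs Hirzebruch's formula for $\chi_y$ and the identification of the $h$-vector of $\Pi^n$ with the Eulerian numbers.

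In our proof neither side is evaluated. We write the class of $\Theta^n$ as $x_1+\dots+x_{n+1}$ with $x_i^2=0$. A product of monomials in the $x_i$ has a non-zero integral exactly when their index sets form an ordered partition of $\{1,\dots,n+1\}$, that is, a face of $\Pi^n$. One such expansion (Proposition \ref{key}) is Theorem \ref{T1}, and summing a geometric series turns it into Theorem \ref{T2}, with the $h$-polynomial appearing in the form of its definition (\ref{h}).

The ingredients are not new. The splitting of the polarisation is the usual way to compute the degree of $\Theta^n$ \cite{GH}. Commuting variables of square zero are known in combinatorics as zeons, and Neto \cite{Neto} used a representation of the Stirling numbers by integrals over them. Aguiar and Ardila \cite{AA} showed that the faces of permutohedra govern the reciprocal of a power series, and this is related to the Chern numbers of $\Theta^n$ in \cite{BV2026}. What we add is that the cohomology of $A$ already contains these variables, so that the genus is itself a sum over faces.

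Sections 2--4 contain the complete proofs of Theorems \ref{T1} and \ref{T2}. In Sections 5 and 6 we deduce the other two theorems using classical results, stated where they are needed.

\section{Theta divisors and their genera}

Let $A=\mathbb C^{n+1}/(\mathbb Z^{n+1}+\tau\mathbb Z^{n+1})$, and introduce real coordinates by writing a point of $\mathbb C^{n+1}$ as $\xi+\tau\eta$. The class $x\in H^2(A)$ dual to $\Theta^n$ is the principal polarisation, which by definition is the class of the standard symplectic form \cite[Chapter 2, Section 6]{GH}:
$$
x=x_1+\dots+x_{n+1},\qquad x_i=[d\xi_i\wedge d\eta_i].
$$
The classes $x_i$ commute and satisfy
\begin{equation}\label{rel}
x_i^2=0,\qquad \int_A x_1\cdots x_{n+1}=1.
\end{equation}
We use cohomology with coefficients in $\mathbb Q[s,t]$, and the integral of a class means the integral of its component of top degree.

For a complex vector bundle $E$ with Chern roots $z_j$ put $Q(E)=\prod_jQ(z_j)$. By definition, $Td_{s,t}(M)=\int_MQ(TM)$ for a compact complex manifold $M$. The following is the standard adjunction computation.

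\begin{Lemma}\label{adj}
For $0\le k\le n$ we have $\displaystyle Td_{s,t}(\Theta_k^{n-k})=\int_A\beta(x)^{k+1}$.
\end{Lemma}

\begin{proof}
The manifold $M=\Theta_k^{n-k}$ is a transversal intersection of $k+1$ divisors of class $x$. Hence it is dual to $x^{k+1}$, and its normal bundle is a sum of $k+1$ line bundles with first Chern class $x|_M$. Since $TA$ is trivial, $Q(TM)=Q(x)^{-k-1}|_M$. Therefore $Td_{s,t}(M)=\int_Ax^{k+1}Q(x)^{-k-1}$.
\end{proof}

Dividing the numerator and the denominator of $\beta$ by $(s-t)e^{tz}$ we get
\begin{equation}\label{u}
\beta(z)=\frac{u(z)}{1-t\,u(z)},\qquad u(z)=\frac{e^{(s-t)z}-1}{s-t}\in\mathbb Q[s,t][[z]].
\end{equation}

\section{Cohomology of abelian varieties and faces of permutohedra}

An {\it ordered partition} of $I=\{1,\dots,n+1\}$ is a sequence $(B_0,\dots,B_k)$ of disjoint non-empty sets, called blocks, whose union is $I$. We recall the well-known description of the faces of $\Pi^n$ (see e.g. \cite[Example 0.10]{Ziegler}).

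\begin{Lemma}\label{faces}
The faces of $\Pi^n$ of dimension $n-k$ are in bijection with the ordered partitions of $I$ into $k+1$ blocks.
\end{Lemma}

\begin{proof}
Given $c\in\mathbb R^{n+1}$, let $B_0,\dots,B_k$ be the level sets of $i\mapsto c_i$ in increasing order of the values. The sum $\sum c_i\sigma(i)$ is maximal exactly when $\sigma$ takes its $|B_0|$ smallest values on $B_0$, the next $|B_1|$ values on $B_1$, and so on. So the face on which $c$ is maximal depends only on the ordered partition. It is a translate of $\prod_j\Pi^{|B_j|-1}$ and has dimension $n-k$. It determines the ordered partition, since the coordinates of its centre are constant on each block and increase from one block to the next.
\end{proof}

Here is the one computation on which both theorems rest.

\begin{prop}\label{key}
For $0\le k\le n$ we have
$$
\int_Au(x)^{k+1}=f_{n-k}(\Pi^n)\,(s-t)^{n-k}.
$$
\end{prop}

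\begin{proof}
For $B\subset I$ put $x_B=\prod_{i\in B}x_i$. Since $x_i^2=0$, we have $e^{(s-t)x}=\prod_i\bigl(1+(s-t)x_i\bigr)$, and so
$$
u(x)=\sum_{\emptyset\ne B\subset I}(s-t)^{|B|-1}x_B .
$$
Multiply out $k+1$ copies of this sum. By (\ref{rel}), the integral $\int_Ax_{B_0}\cdots x_{B_k}$ is $1$ if $(B_0,\dots,B_k)$ is an ordered partition of $I$, and is $0$ otherwise. In the first case the coefficient is $(s-t)^{\sum(|B_j|-1)}=(s-t)^{n-k}$. By Lemma \ref{faces} there is exactly one such term for each face of dimension $n-k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $(s,t)=(-1,0)$ we have $\beta=u$ by (\ref{u}). The claim is therefore Lemma \ref{adj} combined with Proposition \ref{key}.
\end{proof}

By Lemma \ref{faces} the answer can also be written as $(-1)^{n-k}(k+1)!\,S(n+1,k+1)$, where the Stirling number $S(n+1,k+1)$ counts the unordered partitions.

\section{The two-parameter Todd genus and the $h$-polynomial}

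\begin{proof}[Proof of Theorem \ref{T2}]
Take $k=0$ in Lemma \ref{adj}, expand (\ref{u}) as a geometric series and apply Proposition \ref{key}. Since $u(x)^{n+2}=0$, we obtain
$$
Td_{s,t}(\Theta^n)=\int_A\frac{u(x)}{1-t\,u(x)}=\sum_{k=0}^nt^k\int_Au(x)^{k+1}=\sum_{k=0}^nf_{n-k}(\Pi^n)(s-t)^{n-k}t^k.
$$
The right-hand side is the definition (\ref{h}) of $h_{\Pi^n}(s,t)$, which proves the first claim.

For the second claim we group the faces by the familiar device of barred permutations (see e.g. \cite{Petersen}). Write out the blocks of an ordered partition one after another, each in decreasing order, with bars between them. The result is a permutation $w\in S_{n+1}$ with bars in some of its $n$ gaps, and the only constraint is that every ascent carries a bar. In (\ref{h}) each bar has weight $t$ and each empty gap has weight $s-t$. For fixed $w$, an ascent thus contributes the factor $t$ and a descent the factor $t+(s-t)=s$. Hence
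\begin{equation}\label{euler}
h_{\Pi^n}(s,t)=\sum_{w\in S_{n+1}}s^{\des w}\,t^{n-\des w}=\sum_{p=0}^nA_{n+1,p}\,s^pt^{n-p}.
\end{equation}
Setting $(s,t)=(y,-1)$ gives $\chi_y(\Theta^n)=(-1)^nA_{n+1}(-y)$.
\end{proof}

For example, when $n=2$ the class $u(x)$ equals
$$
(x_1+x_2+x_3)+(s-t)(x_1x_2+x_1x_3+x_2x_3)+(s-t)^2x_1x_2x_3 .
$$
The integrals of $u(x)$, $u(x)^2$ and $u(x)^3$ are $(s-t)^2$, $6(s-t)$ and $6$. They list the hexagon, its six edges and its six vertices, and give $Td_{s,t}(\Theta^2)=s^2+4st+t^2$.

The proof works equally well for a smooth ample divisor $D\subset A$ of any type $(d_1,\dots,d_{n+1})$. Its class is $\sum d_ix_i$ in suitable coordinates, so every face acquires the same factor $d=d_1\cdots d_{n+1}$, and $Td_{s,t}(D)=d\,h_{\Pi^n}(s,t)$.

\section{Application: the Hodge numbers}

We use two classical results. The first is Hirzebruch's theorem \cite{Hirz} that $\chi_y(M)=\sum_p\chi^p(M)y^p$ for a smooth projective variety $M$. With Theorem \ref{T2} it gives
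\begin{equation}\label{chip}
\chi^p(\Theta^n)=(-1)^{n-p}A_{n+1,p}.
\end{equation}
The second is the Lefschetz hyperplane theorem \cite{GH}: since $\Theta^n$ is a smooth ample divisor, the restriction $H^{p,q}(A)\to H^{p,q}(\Theta^n)$ is an isomorphism for $p+q<n$.

\begin{proof}[Proof of Theorem \ref{T3}]
The first claim follows from the Lefschetz theorem, the formula $h^{p,q}(A)=\binom{n+1}p\binom{n+1}q$ and Serre duality. Now let $p+q=n$. By the first claim, (\ref{chip}) reads
\begin{multline*}
(-1)^qA_{n+1,p}=(-1)^qh^{p,q}(\Theta^n)+\binom{n+1}{p}\sum_{j<q}(-1)^j\binom{n+1}{j}\\
+\binom{n+1}{q}\sum_{j<p}(-1)^{n-j}\binom{n+1}{j}.
\end{multline*}
By Pascal's rule the alternating sums telescope:
\begin{equation}\label{tel}
\sum_{0\le j<m}(-1)^j\binom{n+1}{j}=(-1)^{m-1}\binom{n}{m-1}.
\end{equation}
The two sums above are therefore $(-1)^{q-1}\binom n{q-1}$ and $(-1)^{q-1}\binom n{p-1}$, which gives (\ref{middle}).
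\end{proof}

In \cite{BV} the middle Hodge numbers are written as $A_{n+1,p}-S_{n,p}$, with
$$
S_{n,p}=(-1)^p\binom{n+2}{p+1}\left[(-1)^p\frac{2p-n}{n+2}\binom{n+1}{p}+\sum_{j=0}^{p-1}(-1)^j\binom{n+1}{j}\right].
$$
To compare the two answers, put $q=n-p$ and note that
$$
\binom{n+2}{p+1}=\binom{n+1}{p}+\binom{n+1}{q},\qquad
\frac{n-2p}{n+2}\binom{n+2}{p+1}=\binom{n}{q-1}-\binom{n}{p-1}.
$$
Together with (\ref{tel}) these identities give $-S_{n,p}=\binom{n+1}{p}\binom{n}{q-1}+\binom{n+1}{q}\binom{n}{p-1}$, as required. Since $A_{n+1,0}=1$ and $A_{n+1,1}=2^{n+1}-(n+2)$, we have in particular
$$
h^{0,n}(\Theta^n)=n+1,\qquad h^{1,n-1}(\Theta^n)=2^{n+1}-(n+2)+\frac{n^2(n+1)}{2}.
$$
For $n=2,3,4$ the middle rows of the Hodge diamonds are $(3,10,3)$, $(4,29,29,4)$ and $(5,66,146,66,5)$.

\section{Comparison with the permutohedral variety}

The toric variety $X_\Pi^n$ is smooth and projective. For any such toric variety $X_P$ the cohomology is spanned by algebraic cycles, so that $h^{p,q}(X_P)=0$ for $p\ne q$, and $b_{2k}(X_P)$ is the coefficient of $s^kt^{n-k}$ in $h_P(s,t)$ \cite[Sections 4.5 and 5.2]{Ful}.

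\begin{proof}[Proof of Theorem \ref{T4}]
By (\ref{euler}) and (\ref{chip}) we have $b_{2k}(X_\Pi^n)=A_{n+1,k}=(-1)^{n-k}\chi^k(\Theta^n)$. It follows that
$$
\chi^k(X_\Pi^n)=(-1)^kb_{2k}(X_\Pi^n)=(-1)^n\chi^k(\Theta^n),
$$
which by Hirzebruch's theorem is the second claim for $t=-1$. The coefficient of $z^m$ in $Q(z)$ is homogeneous of degree $m$ in $s,t$. So both genera are homogeneous polynomials of degree $n$, and the claim holds for all $t$.
\end{proof}

The equality of the two genera can also be seen face by face. Let $D_i$ be the classes of the toric divisors of $X=X_\Pi^n$. We have $c(TX)=\prod(1+D_i)$, and every smooth projective toric variety has Todd genus $1$ \cite[Section 5.3]{Ful}. By (\ref{u}),
$$
Td_{s,t}(X)=\int_X\prod_i\left(\frac{D_i}{u(D_i)}-tD_i\right).
$$
Choosing the second summand in $k$ of the factors gives zero unless the corresponding facets meet in a face $F$ of dimension $n-k$. In that case adjunction shows that the term is $(-t)^k$ times the genus of the toric subvariety $X_F$ for the series $z/u(z)$. This is the Todd series evaluated at $(t-s)z$, so the term equals $(-t)^k(t-s)^{n-k}$. Thus each face of $\Pi^n$ of dimension $n-k$ contributes $t^k(s-t)^{n-k}$ to the genus of $\Theta^n$, and $(-1)^n$ times the same monomial to the genus of $X_\Pi^n$.

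\end{document}
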